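\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\alphaNR}{\alpha_{\mathrm{NR}}}
\newcommand{\alphaR}{\alpha_{\mathrm{R}}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Batched Pandora's Box without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dughmi, Kalayci, Livanos and Prasad recently introduced a version of Weitzman's
Pandora's Box problem in which several boxes can be opened at once and every batch
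pays a setup cost. Their main results are constant bi-criteria approximations,
obtained by solving and rounding linear programs. We give short, elementary proofs
of these guarantees. For non-reusable boxes, we compare a local optimum of an
explicit potential directly with the optimal adaptive policy. This needs no linear
program, correlation gap, multilinear extension or pipage rounding, and it raises the
constant from $0.5236\ldots$ to $8/15=0.5333\ldots$. For reusable boxes, we show
that it suffices to try every batch with at most two types of box. Neither
guarantee has an additive error.
\end{abstract}

\section{Introduction}

Costly search is often run in parallel. A laboratory tests a plate of compounds at
a time, and an inference system sends several queries to language models before it
reads any answer. Each round carries an overhead, and its contents must be chosen
before its results arrive. Weitzman's Pandora's Box problem \cite{weitzman}
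describes the sequential case, where an index rule is optimal.

Dughmi, Kalayci, Livanos and Prasad \cite{dklp} model the parallel case as
\emph{Batched Pandora's Box}. A policy opens up to $k$ boxes per round, pays a setup
cost $T$ on top of their individual costs, and keeps the best reward it has seen
when it stops. Boxes are either \emph{non-reusable}, so that each can be opened
once, or \emph{reusable}, so that each opening gives a new independent sample.

In both variants they show that it is NP-hard to decide whether the optimal utility
$\OPT_1$ is positive. They therefore evaluate a policy by $\val_\lambda$, its
expected reward minus $\lambda$ times its expected cost. Their main theorem
\cite[Theorem~5.1]{dklp} finds in polynomial time, for non-reusable boxes with
finite supports and any $\varepsilon>0$, a policy with
\begin{equation}\label{eq:old-nr}
\val_{\alphaNR}(\widehat\pi)\ge\alphaNR\OPT_1-\varepsilon,
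\qquad \alphaNR=(1-1/e)\,2(\sqrt2-1)=0.5236\ldots.
\end{equation}
Its companion for reusable boxes and finite $k$ \cite[Theorem~5.3]{dklp} gives
\begin{equation}\label{eq:old-r}
\val_{\alphaR}(\widehat\pi)\ge\OPT_1-\varepsilon,
\qquad \alphaR=1-1/e.
\end{equation}
We reprove both, in slightly stronger form and without invoking any outside
theorem. We do not revisit the hardness results or the fixed-menu adaptivity gap of
\cite{dklp}.

\subsection{Our Contributions}

We ask one question about each variant.

\paragraph{Is a fractional solution needed to compete with adaptive policies?}
It is not. The proof of \eqref{eq:old-nr} in \cite{dklp} solves an LP, derives an
integral formula for the LP's reward, and bounds a correlation gap. It then uses
concavity of the multilinear extension along rays to round the batch count, and the
pipage rounding theorem \cite{ccpv} to round the boxes.

We work with a single set $S$ of boxes throughout. We add, delete or swap one box at
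a time so as to increase
\[
2\,\E[\text{best reward in a random half of }S]-\sum_{i\in S}(c_i+T/k),
\]
where $c_i$ is the cost of box $i$. At a local optimum, a union bound shows that the
two largest rewards in $S$ control the utility of every adaptive policy. Opening $S$
in batches, with a coin flip for the incomplete batch, then gives
$\val_\alpha(\widehat\pi)\ge\alpha\OPT_1$ for every $\alpha\le8/15$
(Theorem~\ref{thm:nr}).

\paragraph{How complicated must a good reusable batch be?}
Two types of box suffice, because a point on the boundary of a polygon is a mixture
of two vertices. The algorithm can therefore list all two-type batches and repeat the
best one (Theorem~\ref{thm:r}). This replaces the feasibility LP, the binary search
and the derandomization used for \eqref{eq:old-r}.

\subsection{Related Work}

\paragraph{Batched Pandora's Box.}
The proofs in \cite{dklp} are the only earlier proofs of \eqref{eq:old-nr} and
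\eqref{eq:old-r} that we know. We keep several of their ideas and prove what we need
of them. For non-reusable boxes, these are the union bound on a policy's reward in
terms of its opening probabilities, and the random rounding of a fractional batch
count. For reusable boxes, they are the reduction to one repeated batch and the
independent filling of its slots, which we use only in an existence argument.

\paragraph{Non-oblivious local search.}
The closest technique is that of Filmus and Ward \cite{fw12,fw14}, who guide local
search for coverage and submodular maximization by a potential that gives extra
credit for covering an element several times. Their potential averages over all
subsampling rates, whereas ours uses only the rate $1/2$. Sviridenko, Vondr\'ak and
Ward \cite{svw} add a linear term to that potential and stop when improvements fall
below an additive threshold, as we do. These works compare the local optimum with a
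fixed set. Our proof compares it with an adaptive policy that pays setup costs.

\paragraph{Stochastic probing and prophet inequalities.}
Without costs, Asadpour and Nazerzadeh \cite{an} prove an adaptivity gap of
$e/(e-1)$ for stochastic submodular maximization. Epstein and Ma \cite{em} obtain
this factor for the expected maximum from an LP whose basic solutions are nearly
integral. Our two-type lemma rests on a similar dimension count. Bounding a maximum
by a threshold plus the excesses above it is standard in prophet inequalities
\cite{sc}, as is the factor $1-1/e$ for identically distributed trials \cite{hk}.

\section{Preliminaries}

\paragraph{Model.}
We follow \cite{dklp}. Box $i\in[n]$ has a cost $c_i\ge0$ and a reward $V_i\ge0$,
and the rewards are independent. The setup cost is $T\ge0$ and the capacity is
$k\ge1$. A policy chooses each batch, or stops, after seeing the rewards of all
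earlier batches.

\begin{definition}[Non-Reusable Boxes]
A batch is a set $B$ of between $1$ and $k$ boxes that have not yet been opened. It
costs $T+\sum_{i\in B}c_i$. Capacities above $n$, including $k=\infty$, are
equivalent to $n$, so we assume $k\le n$.
\end{definition}

\begin{definition}[Reusable Boxes]
Here $k$ is finite and every $c_i$ is positive. A batch is a vector
$\vec a\in\mathbb Z_{\ge0}^n$ with $1\le\|\vec a\|_1\le k$. It costs
$K(\vec a)=T+\sum_i a_ic_i$ and yields $a_i$ new independent samples of each $V_i$.
The largest of these samples is denoted $X_{\vec a}$.
\end{definition}

Let $M_\pi$ be the best reward seen by a policy $\pi$ (zero if it opens nothing) and
let $C_\pi$ be its total cost. Then
\[
\val_\lambda(\pi)=\E[M_\pi]-\lambda\,\E[C_\pi],
\qquad
\OPT_1=\sup_\pi\val_1(\pi)\ge0.
\]
We abbreviate $S\cup\{j\}$ to $S+j$ and $S\setminus\{i\}$ to $S-i$.

\paragraph{Computational considerations.}
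All data are rational, and each distribution is given by listing its finitely many
values and their probabilities. For reusable boxes, running times are polynomial in
the input length and $k$. The same is true in \cite{dklp}, where the $k$ slots of a
batch are fixed one at a time.

\section{Bi-criteria Approximation Results}

\subsection{Non-Reusable Boxes}

We first spread the setup cost over the boxes. Add $k$ \emph{blank} boxes with reward
and cost zero, for a total of $m=n+k$. Blanks stand for empty places in a batch and
are never actually opened. Call $S\subseteq[m]$ \emph{admissible} if $|S|\ge k$, and
define its \emph{price} as
\[
P(S)=\sum_{i\in S}\left(c_i+\frac Tk\right).
\]
An admissible set defines a policy $\pi_S$. Write $|S|=(r+\theta)k$ with $r\ge1$ an
integer and $0\le\theta<1$, and choose a uniformly random subset $D\subseteq S$ of
size $\theta k$. The policy opens $S\setminus D$ in $r$ batches. With probability
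$\theta$, independently of everything else, it also opens $D$ as one more batch.

It remains to choose $S$. For $t\ge0$, let $p_i(t)=\Pr[V_i>t]$, let $N_t$ be the
number of boxes of $S$ whose reward exceeds $t$, and put
\[
q_S(t)=\prod_{i\in S}\left(1-\frac{p_i(t)}2\right)=\E\bigl[2^{-N_t}\bigr],
\qquad
\Psi(S)=2\int_0^\infty\bigl(1-q_S(t)\bigr)\,dt.
\]
Thus $\Psi(S)$ is twice the expected best reward when each box of $S$ is kept with
probability $1/2$. We run local search on the potential $\Phi(S)=\Psi(S)-P(S)$.

The analysis uses the expected largest and second-largest rewards in $S$, and one
combination of them:
\[
R_j(S)=\int_0^\infty\Pr[N_t\ge j]\,dt\quad(j=1,2),
\qquad
G(S)=\frac{13}{16}R_1(S)+\frac18R_2(S).
\]
We will see that $G(S)$ is a lower bound on the expected reward of $\pi_S$.

\begin{algorithm}[ht]
\caption{Non-reusable local search}
\label{alg:nr}
\begin{algorithmic}
\STATE Let $\Lambda=\max_{i\in[m]}(\E[V_i]-c_i)\ge0$ and $\eta=\Lambda/(256m)$
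\STATE Let $S$ consist of a box attaining $\Lambda$ and $k-1$ other boxes, all blank
\WHILE{adding, deleting or swapping one box gives an admissible $S'$ with
       $\Phi(S')>\Phi(S)+\eta$}
  \STATE Replace $S$ by $S'$
\ENDWHILE
\RETURN $\pi_S$ if $G(S)\ge\frac8{15}P(S)$, and the empty policy otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Non-Reusable Guarantee]\label{thm:nr}
On every finite-support non-reusable instance, Algorithm~\ref{alg:nr} runs in
polynomial time and returns a policy $\widehat\pi$ with
\[
\val_\alpha(\widehat\pi)\ge\alpha\OPT_1
\qquad\text{for all }0<\alpha\le\tfrac8{15}.
\]
In particular, \eqref{eq:old-nr} holds with $\varepsilon=0$.
\end{theorem}

The proof is in Section~\ref{sec:proof-nr}. It shows that, apart from a small
stopping error, every nonempty policy has utility at most
$\frac32R_1+\frac14R_2-P$. With the plain expected maximum in place of $\Psi$, the
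same argument gives $2R_1-R_2-P$, which cannot beat the factor $1/2$ when $R_2$ is
small. This is the reason for taking a random half.

\subsection{Reusable Boxes}

For $\lambda\in(0,1]$, the \emph{discounted reservation value}
$\sigma_\lambda(\vec a)$ of a batch is the real number $\sigma$ with
\[
\E\bigl[(X_{\vec a}-\sigma)^+\bigr]=\lambda K(\vec a).
\]
There is exactly one, since $K(\vec a)>0$ and the left side decreases continuously
and strictly from $+\infty$ until it reaches $0$. Call $\vec a$ a \emph{two-type
batch} if at most two of its coordinates are nonzero. Let $\lambda_h=1-(1-1/h)^h$,
which decreases to $1-1/e$ as $h$ grows.

\begin{algorithm}[ht]
\caption{Reusable two-type enumeration}
\label{alg:r}
\begin{algorithmic}
\STATE Among all two-type batches $\vec a$, find one that maximizes
       $\sigma=\sigma_{\lambda_k}(\vec a)$
\RETURN the empty policy if $\sigma\le0$, and otherwise the policy that repeats
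        $\vec a$ until $X_{\vec a}>\sigma$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Reusable Guarantee]\label{thm:r}
On every finite-support reusable instance, Algorithm~\ref{alg:r} runs in polynomial
time and returns a policy $\widehat\pi$ with
\[
\val_{\alphaR}(\widehat\pi)\ge\val_{\lambda_k}(\widehat\pi)\ge\OPT_1.
\]
In particular, \eqref{eq:old-r} holds with $\varepsilon=0$.
\end{theorem}

The proof is in Section~\ref{sec:proof-r}.

\section{Proofs of Bi-criteria Approximation Results}

\subsection{Proof of Theorem~\ref{thm:nr}: Non-reusable boxes}
\label{sec:proof-nr}

We bound the adaptive optimum, then the performance of $\pi_S$, and then the length
of the search. All integrals are over $t\in[0,\infty)$. The product formula for
$q_S$ gives
\begin{equation}\label{eq:marginal}
\Psi(S+j)-\Psi(S)=\int p_j\,q_S
\qquad\text{for }j\notin S.
\end{equation}

\begin{lemma}[A Local Optimum Bounds Every Policy]\label{lem:upper}
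Let $S$ be the final set of Algorithm~\ref{alg:nr}. Every adaptive policy $\pi$ that
always opens at least one batch satisfies
\[
\val_1(\pi)\le\frac32R_1(S)+\frac14R_2(S)-P(S)+m\eta.
\]
\end{lemma}

\begin{proof}
Give each box $i\in[m]$ the weight $w_i=\int p_i\,q_{S-i}-c_i-T/k$, and write $w(O)$
for the total weight of a set $O$. By \eqref{eq:marginal}, adding $j$ to $S$ changes
$\Phi$ by $w_j$, and deleting $i$ changes it by $-w_i$. Swapping $i$ for $j$ changes
it by at least $w_j-w_i$, because $q_{S-i}\ge q_S$.

Given an admissible $O$, pair as many boxes of $S\setminus O$ as possible with boxes
of $O\setminus S$. Each pair defines a swap, and each unpaired box an addition or a
deletion. Deletions occur only when $|S|>|O|\ge k$, so each of these moves, applied
to $S$ on its own, gives an admissible set. There are at most $m$ moves and none
gains more than $\eta$. Summing over them,
\begin{equation}\label{eq:exchange}
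w(O)\le w(S)+m\eta.
\end{equation}

Now let $O$ be the random set of boxes that $\pi$ opens, padded with blanks to size
$k$ if it is smaller. The policy uses at least $|O|/k$ batches, so $C_\pi\ge P(O)$.
The event $i\in O$ is independent of $V_i$, so a union bound gives
$\Pr[M_\pi>t]\le\sum_i\Pr[i\in O]\,p_i(t)$. Average this with the trivial bound $1$,
using weights $q_S(t)$ and $1-q_S(t)$:
\[
\Pr[M_\pi>t]\le1-q_S(t)+\sum_i\Pr[i\in O]\,p_i(t)\,q_S(t).
\]
Integrate, subtract the cost, and use $q_S\le q_{S-i}$ and then \eqref{eq:exchange}:
\[
\val_1(\pi)\le\int(1-q_S)+\E[w(O)]
\le\int\Bigl(1-q_S+\sum_{i\in S}p_i\,q_{S-i}\Bigr)-P(S)+m\eta.
\]
For $i\in S$ we have $p_i(t)\,q_{S-i}(t)=\E[\mathbf 1\{V_i>t\}\,2^{1-N_t}]$. The
last integrand is therefore the expectation of
\[
1+(2N_t-1)\,2^{-N_t}.
\]
This is $0$ if $N_t=0$, is $\frac32$ if $N_t=1$, and is at most $\frac74$ if
$N_t\ge2$. Its expectation is at most $\frac32\Pr[N_t\ge1]+\frac14\Pr[N_t\ge2]$,
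which integrates to $\frac32R_1(S)+\frac14R_2(S)$.
\end{proof}

The coefficient $\frac74$ appears only at levels exceeded by at least two boxes of
$S$. At those levels, skipping the incomplete batch rarely does any harm.

\begin{lemma}[Opening a Set in Batches]\label{lem:batch}
For every admissible $S$, the policy $\pi_S$ has expected cost at most $P(S)$ and
expected reward at least $G(S)$.
\end{lemma}

\begin{proof}
The policy opens only boxes of $S$, and its expected number of batches is at most
$r+\theta=|S|/k$. This bounds the cost.

Any $j$ given boxes of $S$ all lie in $D$ with probability at most $(|D|/|S|)^j$.
Since $r\ge1$, they all stay closed with probability at most
$(1-\theta)\bigl(\theta/(1+\theta)\bigr)^j$. For $j=1$ this is at most $\frac3{16}$,
because $16\theta^2-13\theta+3>0$ for all $\theta$. For $j=2$ it is at most
$\theta(1-\theta)/4\le\frac1{16}$, because $(1+\theta)^2\ge4\theta$. The policy's
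choices are independent of the rewards, so
\[
\Pr[M_{\pi_S}>t]\ge\frac{13}{16}\Pr[N_t=1]+\frac{15}{16}\Pr[N_t\ge2]
=\frac{13}{16}\Pr[N_t\ge1]+\frac18\Pr[N_t\ge2].
\]
Integrating gives the reward bound.
\end{proof}

\begin{lemma}[Termination]\label{lem:time}
Algorithm~\ref{alg:nr} runs in polynomial time, and its final set satisfies
$m\eta\le R_1(S)/128$.
\end{lemma}

\begin{proof}
By \eqref{eq:marginal}, $\Psi(S)\le\sum_{i\in S}\E[V_i]$, so $\Phi(S)\le m\Lambda-T$
for every admissible $S$. The search starts at $\Phi=\Lambda-T$ and each move gains
more than $\Lambda/(256m)$. Hence there are at most $256m^2$ moves, and none if
$\Lambda=0$. Each step examines $O(m^2)$ sets. The integrands defining $\Psi$, $R_1$
and $R_2$ change only at support values, and are explicit sums of products of the
$p_i(t)$, $1-p_i(t)$ and $1-p_i(t)/2$. They can thus be integrated exactly in
polynomial time.

At the end, $\Lambda\le\Phi(S)+T\le\Psi(S)\le2R_1(S)$, so
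$m\eta=\Lambda/256\le R_1(S)/128$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nr}]
Let $S$ be the final set, and omit it from the notation. A deterministic policy
either opens nothing or always opens a batch. In the second case,
Lemmas~\ref{lem:upper} and~\ref{lem:time} and the inequality $R_2\le R_1$ bound its
utility by
\[
\frac{193R_1+32R_2}{128}-P\le\frac{195R_1+30R_2}{128}-P=\frac{15}8G-P.
\]
Randomized policies are mixtures of deterministic ones. By Lemma~\ref{lem:batch} and
the last line of the algorithm, for $0<\alpha\le\frac8{15}$ we therefore have
\[
\OPT_1\le\max\Bigl\{0,\frac{15}8G-P\Bigr\}
\le\frac{15}8\,\E[M_{\widehat\pi}]-\E[C_{\widehat\pi}]
\le\frac1\alpha\val_\alpha(\widehat\pi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:r}: Reusable boxes}
\label{sec:proof-r}

The main step is to show that the discount pays for the restriction to two types.

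\begin{lemma}[Two Types Suffice]\label{lem:two}
For every batch $\vec b$ there is a two-type batch $\vec a$ with
$\sigma_{\lambda_k}(\vec a)\ge\sigma_1(\vec b)$.
\end{lemma}

\begin{proof}
Put $\tau=\sigma_1(\vec b)$. Number the samples of $\vec b$ from $1$ to $h\le k$, and
let $i(s)$ be the type of sample $s$. The \emph{winner} is the largest sample, with
ties broken by number. Define
\[
y_s=\Pr[s\text{ wins}],
\qquad
g_s=\E\bigl[(X_{\vec b}-\tau)^+\,\mathbf 1\{s\text{ wins}\}\bigr].
\]
Then $\sum_sy_s=1$ and $\sum_sg_s=K(\vec b)$, so the $h$ points
$(y_s,\,g_s-c_{i(s)})$ in the plane have centroid $(1/h,\,T/h)$. The highest point of
their convex hull with first coordinate $1/h$ is a convex combination of at most two
of them. Hence there is a random index $J$, taking at most two values, with
\[
\E[y_J]=\frac1h,
\qquad
h\,\E[g_J]\ge T+h\,\E[c_{i(J)}].
\]

Consider $h$ independent trials. Each trial draws a copy of $J$ and, independently,
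an opening of $\vec b$. It keeps only sample $J$, and \emph{marks} that sample if it
is the winner. Given the indices drawn, the kept samples are independent draws from
their types' distributions. They thus form an opening of a random two-type batch
$\vec A$, and $\E[K(\vec A)]=T+h\,\E[c_{i(J)}]$.

Each trial produces a mark with probability $1/h$, and $X_{\vec A}$ is at least the
first marked sample if there is one. Summing over the position of the first mark,
\[
\E\bigl[(X_{\vec A}-\tau)^+\bigr]
\ge\sum_{j=0}^{h-1}\Bigl(1-\frac1h\Bigr)^j\,\E[g_J]
=\lambda_h\,h\,\E[g_J]
\ge\lambda_k\,\E[K(\vec A)].
\]
So some value $\vec a$ of $\vec A$ satisfies
$\E[(X_{\vec a}-\tau)^+]\ge\lambda_kK(\vec a)$, which means that
$\sigma_{\lambda_k}(\vec a)\ge\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:r}]
Let $\vec a$ and $\sigma$ be as in Algorithm~\ref{alg:r}, and put
$\tau=\max\{\sigma,0\}$. By Lemma~\ref{lem:two}, every batch $\vec b$ has
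$\sigma_1(\vec b)\le\tau$, and hence $\E[(X_{\vec b}-\tau)^+]\le K(\vec b)$. If a
policy $\pi$ sees the batch maxima $X_1,X_2,\ldots$, then
\[
M_\pi\le\tau+\sum_j(X_j-\tau)^+.
\]
Given the history and the choice of batch $j$, the $j$-th term has expectation at
most the cost of that batch. So $\E[M_\pi]\le\tau+\E[C_\pi]$, and $\OPT_1\le\tau$.

If $\sigma\le0$, the empty policy attains $\tau=0$. Otherwise let
$p=\Pr[X_{\vec a}>\sigma]$, which is positive because $K(\vec a)>0$. The returned
policy has expected cost $K(\vec a)/p$ and expected reward
$\E[X_{\vec a}\mid X_{\vec a}>\sigma]=\sigma+\lambda_kK(\vec a)/p$. In both cases
$\val_{\lambda_k}(\widehat\pi)=\tau\ge\OPT_1$. Since $\alphaR\le\lambda_k$, also
$\val_{\alphaR}(\widehat\pi)\ge\val_{\lambda_k}(\widehat\pi)$.

Finally, there are $O(n^2k^2)$ two-type batches. For each one,
$\Pr[X_{\vec a}\le t]=\prod_i\Pr[V_i\le t]^{a_i}$, and $\sigma_{\lambda_k}(\vec a)$
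solves a piecewise linear equation with rational coefficients and breakpoints at the
support values. It can therefore be computed exactly in polynomial time.
\end{proof}

\paragraph{AI Disclosure.}
This paper, including its proofs, was written by an AI model.

\begin{thebibliography}{10}

\bibitem{an}
A.~Asadpour and H.~Nazerzadeh.
Maximizing stochastic monotone submodular functions.
\emph{Management Science}, 62(8), 2016. arXiv:0908.2788.

\bibitem{ccpv}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a monotone submodular function subject to a matroid constraint.
\emph{SIAM Journal on Computing}, 40(6):1740--1766, 2011.

\bibitem{dklp}
S.~Dughmi, Y.~H. Kalayci, V.~Livanos, and A.~Prasad.
Batched Pandora's Box.
arXiv:2609.04059, 2026.

\bibitem{em}
B.~Epstein and W.~Ma.
Selection and ordering policies for hiring pipelines via linear programming.
arXiv:2210.04059, 2022.

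\bibitem{fw12}
Y.~Filmus and J.~Ward.
The power of local search: Maximum coverage over a matroid.
In \emph{Proceedings of STACS}, 2012.

\bibitem{fw14}
Y.~Filmus and J.~Ward.
Monotone submodular maximization over a matroid via non-oblivious local search.
\emph{SIAM Journal on Computing}, 43(2):514--542, 2014.

\bibitem{hk}
T.~P. Hill and R.~P. Kertz.
Comparisons of stop rule and supremum expectations of i.i.d.\ random variables.
\emph{Annals of Probability}, 10(2):336--345, 1982.

\bibitem{sc}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative random
variables.
\emph{Annals of Probability}, 12(4):1213--1216, 1984.

\bibitem{svw}
M.~Sviridenko, J.~Vondr\'ak, and J.~Ward.
Optimal approximation for submodular and supermodular optimization with bounded
curvature.
\emph{Mathematics of Operations Research}, 42(4), 2017. arXiv:1311.4728.

\bibitem{weitzman}
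M.~L. Weitzman.
Optimal search for the best alternative.
\emph{Econometrica}, 47(3):641--654, 1979.

\end{thebibliography}

\end{document}
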